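\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sort}{sort}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\title[Periods of classical algorithms for cubic vectors]
{On the absence of short periods in the Brun, Selmer, and triangle algorithms for cubic vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}


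\begin{document}

\begin{abstract}
Equivalent quadratic irrationalities have the same continued fraction period,
and Karpenkov's $\sin^2$-algorithm has finitely many periods on a class of equivalent cubic vectors.
We prove that such finiteness fails, by an exponential margin, for the algorithms of Brun and Selmer
and for the triangle map.
In every $\GL(3,\Z)$-class of cubic vectors, totally-real or not,
almost all reduced vectors of height at most $H$ either have no period,
or have a period whose unit exceeds $\exp(H^\delta)$.
For these three algorithms and for the Jacobi-Perron algorithm we show that a class contains
only polynomially many cycles in terms of the logarithm of the unit.
We do not decide whether these algorithms have a non-periodic cubic vector.
We do show that the Jacobi-Perron algorithm with one sign changed has non-periodic bases
in every real number field of degree at least three.
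\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A real vector is called {\it cubic} if its three coordinates form a basis of a cubic field over $\Q$.
Two vectors are {\it equivalent} if a matrix of $\GL(3,\Z)$ sends one of them to a multiple of the other.

\vspace{2mm}

Lagrange's theorem on quadratic irrationalities has two parts.
Every expansion is eventually periodic, and a class of equivalent numbers has only one period.
The second part is what makes continued fractions a tool for finding fundamental units and for testing equivalence.
Ch.~Hermite~\cite{Hermite} asked for a cubic analogue of this theory.
The classical candidates are the Jacobi-Perron algorithm~\cite{Jacobi,Perron}
and the algorithms of V.~Brun~\cite{Brun} and E.~Selmer~\cite{Selmer};
a more recent one is the triangle map of T.~Garrity~\cite{Garrity}.
Many periodic families are known~\cite{Bernstein},
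and every real number field has a basis with a periodic Jacobi-Perron expansion~\cite{DP}.
On the other hand, computations going back to L.~Elsner and H.~Hasse~\cite{EH}
suggest that many cubic vectors have no period (see also~\cite{Schweiger,K1}).

\vspace{2mm}

O.~Karpenkov obtained periodicity by allowing the algorithm to look at the conjugate vectors.
His $\sin^2$-algorithm is eventually periodic for totally-real~\cite{K2}
and for non-totally-real~\cite{K3} cubic vectors (for the latter case see also~\cite{Tagnon}).
His proofs also give finiteness: every period meets a finite set of states that depends only on the class.

\vspace{2mm}

Here we prove that the Brun, Selmer, and triangle algorithms behave differently in every class.
For each of them we single out {\it reduced} vectors by a few linear inequalities,
and we order the reduced vectors of a class by a {\it height}.
A reduced vector of height at most $H$ can be written with $O(\log H)$ digits.
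The following statement is Theorem~\ref{main} and Corollary~\ref{main-cor}.

\vspace{2mm}

{\noindent
{\bf Main result.}
{\it
Consider the Brun algorithm, the Selmer algorithm, or the triangle map, and any class of equivalent cubic vectors.
There exist $c>0$ and $\delta>0$ such that for large $H$ the class has at least $cH$ reduced vectors of height at most $H$.
For all but $O(H^{5/6})$ of them either the expansion is not eventually periodic,
or the unit produced by its period exceeds $\exp(H^\delta)$.
}}

\vspace{2mm}

So for almost every reduced vector a period, if there is one, is exponentially longer than the input,
although the field, the lattice, and the fundamental units are fixed.
The proof has two ingredients.

\vspace{1mm}

{\noindent
{\it $($i$)$ A bottleneck for closed paths} (Theorem~\ref{bottleneck}).}
Every periodic sequence of subtractions, whatever rule produces it, passes through a vector of small height.
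At a large height a subtraction hardly changes a certain ratio of conjugates.
A period multiplies this ratio by the quotient of two conjugates of a unit,
and by Baker's theorem that quotient is not very close to~$1$.
This part applies to the Jacobi-Perron algorithm as well (Theorem~\ref{cycles}).
The use of Baker's theorem to restrict cycles goes back to the work on the $3x+1$ problem~\cite{Steiner,SW}.

\vspace{1mm}

{\noindent
{\it $($ii$)$ Injectivity on reduced vectors} (Proposition~\ref{injective}).}
A reduced vector has no pre-period, so a few cycles cannot absorb many reduced vectors.
This is the familiar construction of the natural extension (see~\cite{AN,Schweiger,AL}),
applied to a basis of a cubic field together with its dual basis.

\vspace{2mm}

The main result stops short of non-periodicity: it does not exclude extremely long periods.
Jacobi's original question thus remains open.
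As a complement, we answer it negatively for the Jacobi-Perron algorithm
in which the last quotient is rounded up (Theorem~\ref{backward}).

\vspace{2mm}

{\noindent
{\bf Plan of the paper.}}
Section~\ref{sec-def} contains the definitions and the statements.
In Section~\ref{sec-height} we count vectors of bounded height.
Closed paths are studied in Section~\ref{sec-paths},
and the theorems on periods are deduced in Section~\ref{sec-proofs}.
In Section~\ref{sec-back} we prove Theorem~\ref{backward}.
Section~\ref{sec-open} lists some open problems.

\section{Definitions and theorems on periods}\label{sec-def}

\subsection{States and their heights}

Fix a cubic field $K\subset\R$.
We denote by $y'$ and $y''$ the images of $y\in K$ under the other two embeddings of $K$ into $\C$;
they may be real or complex conjugate.
Fix a lattice $M\subset K$, i.e., a subgroup generated by a basis of $K$ over $\Q$.
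Set
$$
U=\{\eps\in K:\ \eps>0,\ \eps M=M\}.
$$
This group has finite index in the group of units of $K$.
From now on the constants $c$, $C$, $\kappa$, $\delta$, and the constants in $O(\cdot)$
are positive and depend only on $M$; the values of $c$ and $C$ may change from line to line.

\begin{definition}
A {\it state} is an ordered $\Z$-basis $\xi=(x_1,x_2,x_3)$ of $M$ with positive coordinates,
considered up to multiplication by elements of $U$.
\end{definition}

Two positive bases of $M$ are proportional if and only if they differ by a factor from $U$.
So the states are exactly the positive vectors of one equivalence class, up to scaling,
and every class of cubic vectors arises in this way.

For a basis $\xi$ of $M$ denote by $(h_1,h_2,h_3)$ its {\it dual basis}:
\begin{equation}\label{dual}
x_ih_j+x_i'h_j'+x_i''h_j''=\delta_{ij}.
\end{equation}
It generates a lattice $M^*$ that does not depend on $\xi$.
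If $\xi$ is multiplied by $\eps$, then the dual basis is divided by $\eps$.
A subtraction acts on the two bases as follows:
\begin{equation}\label{step}
x_i\mapsto x_i-mx_j, \qquad h_j\mapsto h_j+mh_i \qquad (i\ne j,\ m\in\Z);
\end{equation}
the other four numbers do not change.

Set $w_i=x_ih_i$.
These products depend only on the state, and they lie in the lattice $\Lambda$ generated by all products
of elements of $M$ and $M^*$.
By~\eqref{dual} the matrices of conjugates of the two bases are inverse to each other after a transposition.
Hence
\begin{equation}\label{sums}
w_i+w_i'+w_i''=1 \qquad\hbox{and}\qquad w_1+w_2+w_3=1.
\end{equation}

\begin{definition}
A state is {\it separating} if $h_1,h_2,h_3>0$.
The {\it height} of a separating state is
$$
H(\xi)=\max\big(|w_i'|,|w_i''|\big),
$$
where $x_i$ is the second largest coordinate of $\xi$.
\end{definition}

For non-totally-real fields this is the notion of a separating state used in~\cite{K3}.
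By~\eqref{sums} a separating state satisfies $0<w_i<1$ for $i=1,2,3$.

\subsection{The four algorithms}

Write $x\bmod y=x-\lfloor x/y\rfloor y$, and let $\sort$ put the coordinates in decreasing order.
The first three algorithms act on the states with $x_1>x_2>x_3$, and the last one acts on all states:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll}
\hbox{Brun:} & T(\xi)=\sort(x_1-x_2,\ x_2,\ x_3);\\
\hbox{Selmer:} & T(\xi)=\sort(x_1-x_3,\ x_2,\ x_3);\\
\hbox{triangle map:} & T(\xi)=\big(x_2,\ x_3,\ (x_1-x_2)\bmod x_3\big);\\
\hbox{Jacobi-Perron:}\quad & T(\xi)=\big(x_2,\ x_3\bmod x_2,\ x_1\bmod x_2\big).
\end{array}
$$
The coordinates are independent over $\Q$, so there are no ties and the algorithms never terminate.

\begin{definition}
A {\it cycle} of $T$ is a periodic orbit of $T$ on the set of states.
If a basis $\xi$ represents a state on a cycle of length $n$, then $T^n(\xi)=\eps^{-1}\xi$ for some $\eps\in U$ with $\eps>1$.
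We call $\eps$ the {\it unit} of the cycle.
A state is {\it eventually periodic with unit $\eps$} if its orbit enters a cycle with this unit.
\end{definition}

\subsection{Reduced states}

\begin{definition}
A separating state with $x_1>x_2>x_3$ is said to be {\it reduced}
\begin{itemize}
\item for the Brun algorithm and for the triangle map, if $h_1>h_3$;
\item for the Selmer algorithm, if $x_1<x_2+x_3$.
\end{itemize}
\end{definition}

\begin{example}
Let $\theta=\sqrt[3]{2}$ and $\xi=(\theta^2,\theta,1)$.
The dual basis is $\frac13(\theta^{-2},\theta^{-1},1)$, and $w_1=w_2=w_3=1/3$.
This state is reduced for the Selmer algorithm, but not for the other two.
\end{example}

\begin{proposition}\label{injective}
Each of these three algorithms maps its set of reduced states into itself injectively.
In particular, an eventually periodic reduced state lies on a cycle.
\end{proposition}

\begin{proof}
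By~\eqref{step} the image of a separating state is separating.

For the Brun algorithm the new dual basis is one of the triples
$$
(h_1,\ h_1+h_2,\ h_3),\qquad (h_1+h_2,\ h_1,\ h_3),\qquad (h_1+h_2,\ h_3,\ h_1).
$$
Since $h_1+h_2>h_1>h_3$, the first entry always exceeds the third.
To recover $\xi$ one adds the coordinate with the largest dual element
to the coordinate with the second largest dual element.

For the Selmer algorithm we have $x_1-x_3<x_2$.
So the largest new coordinate is $x_2$, and it is less than the sum $x_1$ of the other two.
The dual elements of $x_1-x_3$ and $x_3$ are $h_1$ and $h_1+h_3$.
Hence, of the two smaller coordinates, $x_3$ is the one with the larger dual element.
This determines $\xi$.

For the triangle map put $k=\lfloor (x_1-x_2)/x_3\rfloor$.
The new dual basis is $(h_1+h_2,\ h_3+kh_1,\ h_1)$, so the new state is reduced.
Since $0<h_3<h_1$, the number $k$ is the integer part of the ratio of the last two entries.
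This determines $\xi$.
\end{proof}

\subsection{Theorems on periods}

The first theorem says that a class has few cycles.

\begin{theorem}\label{cycles}
Let $T$ be any of the four algorithms.

{\noindent{\it $($i$)$}}
For $R\ge 2$ the number of cycles of $T$ whose unit satisfies $\log\eps\le R$ is at most $R^{O(1)}$.

{\noindent{\it $($ii$)$}}
A cycle of length $n$ satisfies $\log\eps\le C\cdot 25^n$.
In particular, the Jacobi-Perron algorithm and the triangle map have
only finitely many cycles of each length in a given class.
\end{theorem}

Note that no bound on the partial quotients is assumed in Item~(ii).

\begin{theorem}\label{main}
Let $T$ be the Brun algorithm, the Selmer algorithm, or the triangle map.

{\noindent{\it $($i$)$}}
The number of reduced states of height at most $H$ is finite, and it is at least $cH$ for large $H$.

{\noindent{\it $($ii$)$}}
For $H\ge 2$ and $R\ge2$ at most $CR^{\kappa}H^{2/3}$ of these states are eventually periodic
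with a unit satisfying $\log\eps\le R$.
\end{theorem}

\begin{corollary}\label{main-cor}
Let $T$ be as in Theorem~\ref{main}.
There exists $\delta>0$ such that all but $O(H^{5/6})$ reduced states of height at most $H$
are either not eventually periodic, or periodic with a unit $\eps>\exp(H^\delta)$.
For the Brun and Selmer algorithms the period in the second case has more than $H^\delta$ steps.
\end{corollary}

\begin{proof}
Take $\delta=1/(6\kappa)$ and $R=H^\delta$ in Theorem~\ref{main}.
A step of the Brun or Selmer algorithm at most doubles the largest element of the dual basis.
So the length $n$ of the period satisfies $2^n\ge\eps$.
\end{proof}

\subsection{The Jacobi-Perron algorithm with one sign changed}

In affine coordinates the $d$-dimensional Jacobi-Perron algorithm sends $\alpha\in(0,1)^d$ to the vector
of fractional parts of $\alpha_2/\alpha_1,\ldots,\alpha_d/\alpha_1,1/\alpha_1$.
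Let us change the last sign:
$$
S(\alpha)=\Big(\Big\{\frac{\alpha_2}{\alpha_1}\Big\},\ \ldots,\ \Big\{\frac{\alpha_d}{\alpha_1}\Big\},\
\Big\{-\frac{1}{\alpha_1}\Big\}\Big).
$$
For $d=1$ this is the Hirzebruch-Jung continued fraction, for which Lagrange's theorem holds.

\begin{theorem}\label{backward}
Let $d\ge2$, and let $\alpha\in(0,1)^d$ be such that $1,\alpha_1,\ldots,\alpha_d$ is a basis of a real number field $F$.
Suppose that the sequence of vectors $S^n(\alpha)$ is eventually periodic.
Then $F$ has a real embedding $\sigma$, different from the identity, such that the numbers
$$
\sigma(\alpha_1)-\alpha_1,\quad\ldots,\quad \sigma(\alpha_d)-\alpha_d
$$
are all positive or all negative.

Consequently, every real number field of degree at least three has a basis with a non-periodic $S$-orbit,
and no non-totally-real cubic vector has an eventually periodic $S$-orbit.
\end{theorem}

\section{States of bounded height}\label{sec-height}

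Fix a $\Z$-basis in each of the lattices $M$, $M^*$, and $\Lambda$.
The {\it size} of an element of one of these lattices is the largest absolute value of its integer coordinates.
Up to a bounded factor it equals $\max(|y|,|y'|,|y''|)$.
The norms of the elements of a lattice are rational numbers with a bounded denominator.
Hence a non-zero element $y$ of size at most $Z$ satisfies
\begin{equation}\label{liouville}
|\Nm(y)|\ge c \qquad\hbox{and}\qquad cZ^{-2}\le |y|,|y'|,|y''|\le CZ.
\end{equation}

\subsection{An upper bound}

\begin{lemma}\label{size}
Let $X\ge2$.
Every separating state of height at most $X$ is represented by a basis whose elements have size $X^{O(1)}$.
In particular, there are at most $X^{O(1)}$ such states.
\end{lemma}

\begin{proof}
We may assume that $x_1>x_2>x_3$.
In this proof an element or an integer is called {\it small} if its size is $X^{O(1)}$.

\vspace{1mm}

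{\noindent\it Step 1: the elements $x_2$ and $h_2$.}
We have $|\Nm(x_2)\Nm(h_2)|=|\Nm(w_2)|\le X^2$, so $|\Nm(x_2)|\le CX^2$ by~\eqref{liouville}.
By Dirichlet's unit theorem we can multiply $\xi$ by an element of $U$ so that
the three conjugates of $x_2$ have the same absolute value up to a bounded factor.
Then $x_2$ is small, and by~\eqref{liouville} the element $h_2=w_2/x_2$ is small too.

\vspace{1mm}

{\noindent\it Step 2: the elements $x_3$ and $h_1$.}
The group $\Z x_1+\Z x_3$ is the kernel of the form $x\mapsto\Tr(h_2x)$ on $M$.
This form has small integer coefficients, so its kernel has a basis $y_1,y_3$ of small elements.
The basis $(y_1,x_2,y_3)$ of $M$ has a dual basis $(\eta_1,h_2,\eta_3)$, which is small as well.
Write
$$
x_1=py_1+qy_3, \qquad x_3=ry_1+sy_3, \qquad ps-qr=\pm1.
$$
Then $h_1=\pm(s\eta_1-r\eta_3)$.
Since $0<x_3<x_2$ and $0<h_1<1/x_1<1/x_2$, we get
$$
|ry_1+sy_3|\le X^{O(1)} \qquad\hbox{and}\qquad |s\eta_1-r\eta_3|\le X^{O(1)}.
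$$
The determinant of these two forms in $(r,s)$ is $y_1\eta_1+y_3\eta_3=1-w_2$.
It is a non-zero small element of $\Lambda$, so it is at least $X^{-O(1)}$.
Therefore, $r$ and $s$ are small, and so are $x_3$ and $h_1$.

\vspace{1mm}

{\noindent\it Step 3: the element $x_1$.}
Choose small integers $p_0$ and $q_0$ with $p_0s-q_0r=ps-qr$.
Then $x_1=p_0y_1+q_0y_3+kx_3$ for some integer $k$.
By~\eqref{liouville} we have $0<x_1<1/h_1\le X^{O(1)}$ and $x_3\ge X^{-O(1)}$.
Hence $k$ is small, and so is $x_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(i)}

Finiteness follows from Lemma~\ref{size}.
Let us construct many reduced states.

Take a positive basis $(y_1,y_2,y_3)$ of $M$.
By~\eqref{sums} one of the elements of the dual basis is positive.
We may assume that it is the third one, and we denote it by $g$.
Applying the Euclidean algorithm to the pair $(y_1,y_2)$, which does not change $g$, we achieve $y_2<1/g$.
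For every positive integer $n$ choose an integer $m=O(n)$ such that
$$
z=y_3+ny_1+my_2\in(0,1/g).
$$
The basis $(y_1,y_2,z)$ has a dual basis of the form $(\eta_1,\eta_2,g)$, where
$$
y_1\eta_1+y_2\eta_2=1-zg>0.
$$
We now change only the first two elements of these bases, so that $z$ and $g$ stay fixed.

First apply the subtractive Euclidean algorithm to $(y_1,y_2)$.
The two current dual elements are the values of the linear form $(\eta_1,\eta_2)$ at two integer vectors.
The directions of both vectors tend to the direction of $(y_1,y_2)$, since $y_1/y_2$ is irrational.
So after finitely many steps both dual elements are positive and both coordinates are less than $z$.

Next apply the subtractive Euclidean algorithm to the two dual elements.
They stay positive, since their ratio is irrational.
By~\eqref{step} every such step adds one of the two coordinates to the other.
Stop as soon as one coordinate exceeds $z$.
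After sorting we obtain a separating state $(x_1,z,x_3)$ with $x_1-x_3<z$.
It is reduced for the Selmer algorithm.

Finally, put $k=\lfloor h_3/h_1\rfloor$ for this state.
The state $(x_1+kx_3,z,x_3)$ has the dual basis $(h_1,g,h_3-kh_1)$.
It is reduced for the Brun algorithm and for the triangle map.

In both cases $w_2=zg$.
These numbers are distinct for distinct $n$, and their conjugates are $O(n)$.
This gives at least $cH$ distinct reduced states of height at most $H$.
\qed

\subsection{Arithmetic progressions}

The next lemma will control long runs of identical subtractions.

\begin{lemma}\label{progression}
Let $H\ge 1$.
An arithmetic progression in $\Lambda$ with a non-zero difference has $O(H^{2/3})$ terms $w$ such that
$0<w<1$ and $|w'|,|w''|\le H$.
\end{lemma}

\begin{proof}
Let $u$ be the difference of the progression.
If two such terms differ by $ku$, then $|k|^3|\Nm(u)|\le 4H^2$.
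By~\eqref{liouville} we get $|k|\le CH^{2/3}$.
\end{proof}

\section{A bottleneck for closed paths}\label{sec-paths}

The results of this section do not refer to a particular algorithm.

\begin{definition}
A {\it closed path} of length $\ell$ with unit $\eps$ is a sequence $\xi_0,\ldots,\xi_\ell$ of positive bases of $M$
with the following properties.
Each basis is obtained from the previous one by a subtraction~\eqref{step} with some $m\ge0$, followed by a permutation.
In addition $\xi_\ell=\eps^{-1}\xi_0$, where $\eps>1$.
\end{definition}

The integers $m$ here may be arbitrarily large.

\begin{theorem}\label{bottleneck}
Every closed path of length $\ell$ with unit $\eps$ consists of separating states,
and one of them has height at most
$$
C\ell\,(2+\log\eps)^{\kappa_0},
$$
where $\kappa_0$ depends only on $K$.
\end{theorem}

\subsection{The unit of a closed path}

We use the invariant metric on the group $\C\setminus\{0\}$ given by
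$$
\rho(z_1,z_2)=\min\{|t|:\ e^t=z_1/z_2\}.
$$
If $|z-1|\le1/2$, then $\rho(z,1)\le 2|z-1|$.
If $\rho(z,1)\le 1$, then $|z-1|\le2\rho(z,1)$.

We need the following form of Baker's theorem (see~\cite{BW}).
{\it For non-zero algebraic numbers $\gamma_1,\ldots,\gamma_r$ there exists $\kappa_0>0$ such that
\begin{equation}\label{baker}
\big|\gamma_1^{n_1}\cdots\gamma_r^{n_r}-1\big|\ge \max(2,|n_1|,\ldots,|n_r|)^{-\kappa_0}
\end{equation}
for all integers $n_1,\ldots,n_r$ for which the left hand side is non-zero.}

\begin{lemma}\label{unit}
All states of a closed path are separating, and its unit satisfies
$$
\rho(\eps'/\eps'',1)\ge c\,(2+\log\eps)^{-\kappa_0}.
$$
\end{lemma}

\begin{proof}
We have $\xi_0=P\xi_\ell$ for a non-negative matrix $P\in\GL(3,\Z)$.
So $P\xi_0=\eps\xi_0$, and the dual basis $h$ of $\xi_0$, written as a row, satisfies $hP=\eps h$.
The number $\eps>1$ is a unit of $K$, hence it has degree three.
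Therefore, the eigenvalues $\eps$, $\eps'$, $\eps''$ of $P$ are distinct.

Since $\xi_0$ is positive, $\eps$ is the spectral radius of $P$.
By the Perron-Frobenius theorem $h$ is proportional to a non-negative row.
Its entries are non-zero and $h\xi_0=1$, so they are positive.
By~\eqref{step} all the following states are separating as well.

Further, $|\eps'|,|\eps''|\le\eps$ and $|\eps\eps'\eps''|=1$.
So the absolute values of all conjugates of $\eps$ lie in $[\eps^{-2},\eps]$.
Write $\eps=\pm\eps_1^{n_1}\cdots\eps_r^{n_r}$ in fixed fundamental units of $K$.
Then $|n_i|\le C\log\eps$.
It remains to apply~\eqref{baker} to $\gamma_i=\eps_i'/\eps_i''$, using $\eps'\ne\eps''$.
\end{proof}

\subsection{Ratios of conjugates}

For a basis representing a separating state set
$$
a_i=\frac{h_i'}{h_i''}, \qquad b_i=-\frac{x_i''}{x_i'} \qquad (i=1,2,3).
$$
Dividing~\eqref{dual} by $x_i''h_j''$, we get
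\begin{equation}\label{ratio}
\frac{a_j}{b_i}-1=\frac{x_ih_j-\delta_{ij}}{x_i''h_j''}.
\end{equation}
Fix $X\ge2$. We say that an index $i$ is {\it large} if $|w_i''|\ge X$.

\begin{lemma}\label{close}
{\it $($i$)$} If $i$ is large, then $\rho(a_i,b_i)\le2/X$.

{\noindent{\it $($ii$)$}} If $i$ and $j$ are large, then $\rho(a_i,a_j)\le4/X$.

{\noindent{\it $($iii$)$}} If the height exceeds $2X+2$, then at least two indices are large.
\end{lemma}

\begin{proof}
(i) By~\eqref{ratio} we have $|a_i/b_i-1|=(1-w_i)/|w_i''|\le1/X$.

(ii) Let $i\ne j$. Multiplying two instances of~\eqref{ratio}, we obtain
$$
\Big|\frac{a_j}{b_i}-1\Big|\cdot\Big|\frac{a_i}{b_j}-1\Big|=\frac{w_iw_j}{|w_i''w_j''|}\le\frac1{X^2}.
$$
So one of the two factors, say the first, is at most $1/X$.
Then $\rho(a_j,b_i)\le2/X$, and the statement follows from Item~(i).

(iii) Suppose that two indices are not large.
By~\eqref{sums} we have $w_1''+w_2''+w_3''=1$, so $|w_i''|\le2X+1$ for all $i$.
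Then $|w_i'|=|1-w_i-w_i''|\le 2X+2$.
\end{proof}

\subsection{Proof of Theorem~\ref{bottleneck}}

By Lemma~\ref{unit} all states of the path are separating.
Suppose that all of them have height greater than $2X+2$, where $X\ge 2$.
For every basis $\xi_n$ choose a large index $i$, and denote the corresponding number $a_i$ by $A_n$.
The bases $\xi_0$ and $\xi_\ell$ have the same products $w_i$, so we may choose the same index for both.
Their dual bases differ by the factor $\eps$, and hence
$$
A_\ell=A_0\cdot\eps'/\eps''.
$$

Consider the step from $\xi_n$ to $\xi_{n+1}$, and number the coordinates so that there is no permutation.
By Lemma~\ref{close}(iii) each of the two bases has at least two large indices.
So some index $k$ is large for both.
By~\eqref{step} at least one of the numbers $x_k$ and $h_k$ does not change at this step.
Hence at least one of $a_k$ and $b_k$ does not change.
By Lemma~\ref{close}(i) the distance between the old and the new values of $a_k$ is at most $4/X$.
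Applying Lemma~\ref{close}(ii) to both bases, we get $\rho(A_n,A_{n+1})\le12/X$.

Summing over the path and using Lemma~\ref{unit}, we arrive at
$$
c\,(2+\log\eps)^{-\kappa_0}\le\rho(A_0,A_\ell)\le\frac{12\ell}{X}.
$$
This is false for $X=C\ell(2+\log\eps)^{\kappa_0}$ with a sufficiently large constant $C$.
\qed

\begin{corollary}\label{length}
The unit of a closed path of length $\ell$ satisfies $\log\eps\le C\cdot5^\ell$.
\end{corollary}

\begin{proof}
Shift the path cyclically so that it starts at the state given by Theorem~\ref{bottleneck}.
Let $Z_n$ be the largest size of an element of $\xi_n$.
By Lemma~\ref{size}, after multiplying the path by an element of $U$, we have
$$
\log Z_0\le C\log\big(\ell\,(2+\log\eps)\big).
$$
The integer $m$ of the step from $\xi_n$ is less than a ratio of two coordinates of $\xi_n$.
By~\eqref{liouville} we get $m\le CZ_n^3$, and so $Z_{n+1}\le CZ_n^4$.
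Also by~\eqref{liouville} we have $\eps\le CZ_0Z_\ell^2$.
Therefore,
$$
\log\eps\le C\cdot4^\ell\log\big(\ell\,(2+\log\eps)\big).
$$
This implies $\log\eps\le C\ell\, 4^\ell$, and the statement follows.
\end{proof}

\section{Proofs of Theorems~\ref{cycles} and~\ref{main}(ii)}\label{sec-proofs}

\subsection{From cycles to closed paths}

We cut a cycle into {\it blocks}.
For the triangle map and the Jacobi-Perron algorithm a block is a single step.
For the Brun and Selmer algorithms we cut the cycle after every step
in which the difference is smaller than the subtracted coordinate.
After any other step the same number is subtracted again, so every cycle has at least one cut.

Thus a block of the Brun algorithm replaces $x_1$ by $x_1\bmod x_2$.
A block of the Selmer algorithm subtracts multiples of a fixed number $x_3$ from the other two coordinates.
Just before its last step both of these coordinates lie between $x_3$ and $2x_3$.

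\begin{lemma}\label{blocks}
A cycle with unit $\eps$ has at most $3\log_2\eps$ blocks.
It defines a closed path with the same unit and with at most two steps for every block.
For a given algorithm, a state lies on the paths of at most $12$ cycles.
\end{lemma}

\begin{proof}
In every block some coordinate is replaced by a number less than its half.
Indeed, $x\bmod y<x/2$ whenever $x>y$.
This covers the last step of a Brun or Selmer block.
It also covers a Jacobi-Perron step, since $x_1>x_2$ on a cycle.
For the triangle map the new coordinate is at most $x_1-x_2$ and less than $x_2$.
No coordinate increases, and the whole cycle divides $x_1x_2x_3$ by $\eps^3$.
This proves the first statement.

Up to a permutation, every block is a composition of at most two subtractions~\eqref{step} with $m\ge 0$.
This gives the closed path.
Each of its bases either represents a state of the cycle or is {\it intermediate}.
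Up to the order of coordinates, the intermediate bases are
$$
(x_1-kx_3,\ x_2,\ x_3), \qquad (x_1-x_2,\ x_2,\ x_3), \qquad (x_1\bmod x_2,\ x_2,\ x_3)
$$
for the Selmer algorithm, the triangle map, and the Jacobi-Perron algorithm respectively.
Written in this order, each of them determines the cycle.
The first one determines $x_3$ and the residues of $x_1$ and $x_2$ modulo $x_3$,
and hence the state before the last step of the block.
The second one determines the preceding state, and the third one determines the following state.
There are two types of bases and six orders of coordinates, which proves the last statement.
\end{proof}

\subsection{Proof of Theorem~\ref{cycles}}

Consider a cycle with $\log\eps\le R$.
By Lemma~\ref{blocks} its closed path has length $O(R)$.
By Theorem~\ref{bottleneck} this path contains a separating state of height $R^{O(1)}$.
By Lemma~\ref{size} there are $R^{O(1)}$ such states, and by Lemma~\ref{blocks} each of them serves at most $12$ cycles.
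This proves Item~(i).

A cycle of length $n$ gives a closed path of length at most $2n$.
So Item~(ii) follows from Corollary~\ref{length} and Item~(i).
\qed

\subsection{Proof of Theorem~\ref{main}(ii)}

By Proposition~\ref{injective} every state in question lies on a cycle with $\log\eps\le R$,
and this cycle consists of reduced states.
By Theorem~\ref{cycles}(i) and Lemma~\ref{blocks} all these cycles together have $R^{O(1)}$ blocks.
We assign to a block the states at which its steps begin.
It remains to show that a block has $O(H^{2/3})$ states of height at most $H$.
Let $(x_1,x_2,x_3)$ be the first basis of the block, and let $(h_1,h_2,h_3)$ be its dual basis.

A block of the triangle map has one state.

The states of a Brun block are $(x_1-kx_2,x_2,x_3)$, where $k\ge 0$ and the coordinates are in decreasing order.
Their heights are computed from the products $x_2(h_2+kh_1)$.
These products are distinct terms of one arithmetic progression in $\Lambda$.

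In a Selmer block the smallest coordinate is always $x_3$, and the dual elements of the other two coordinates do not change.
So the height of every state is computed from a product
$$
(x_1-kx_3)h_1 \qquad\hbox{or}\qquad (x_2-kx_3)h_2.
$$
On reduced states the second largest coordinate strictly decreases at every step.
Hence each term of these two progressions is used at most once.

All these products lie in $(0,1)$, and Lemma~\ref{progression} gives the required bound.
\qed

\section{Proof of Theorem~\ref{backward}}\label{sec-back}

For an embedding $\sigma$ of $F$ into $\C$, different from the identity, consider the column
$$
t_\sigma(\alpha)=\big(\sigma(\alpha_1)-\alpha_1,\ \ldots,\ \sigma(\alpha_d)-\alpha_d\big)^\top.
$$
These $d$ columns are linearly independent, since $1,\alpha_1,\ldots,\alpha_d$ is a basis of $F$.
The same holds for every vector $S^n(\alpha)$.

Write $t=t_\sigma(\alpha)$ and $u=t_\sigma(S(\alpha))$.
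The integer parts cancel in $u$, so
$$
u_d=\frac1{\alpha_1}-\frac1{\sigma(\alpha_1)}=\frac{t_1}{\alpha_1\sigma(\alpha_1)},
\qquad
u_j=\frac{t_{j+1}}{\sigma(\alpha_1)}-\alpha_{j+1}u_d \quad (j<d).
$$
Equivalently,
\begin{equation}\label{cone}
t_\sigma(\alpha)=\sigma(\alpha_1)\,B(\alpha)\,t_\sigma(S(\alpha)),
\qquad
B(\alpha)=
\begin{pmatrix}
0&\cdots&0&\alpha_1\\
1&&0&\alpha_2\\
&\ddots&&\vdots\\
0&&1&\alpha_d
\end{pmatrix}.
\end{equation}
The matrices $B(\alpha)$ are non-negative and have the same pattern of zero entries.
This pattern is irreducible and has a positive diagonal entry.
Hence every product of these matrices is primitive.

Suppose that $\beta=S^k(\alpha)$ satisfies $S^n(\beta)=\beta$ for some $n\ge1$.
By~\eqref{cone} the columns $t_\sigma(\beta)$ form an eigenbasis of the matrix $B(\beta)B(S(\beta))\cdots B(S^{n-1}(\beta))$.
The Perron eigenvalue of this matrix is simple.
So for some $\sigma$ the column $t_\sigma(\beta)$ is a complex multiple of a positive column.
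This embedding is real, since otherwise $t_\sigma(\beta)$ and $t_{\bar\sigma}(\beta)$ would be
two proportional members of a basis.
Thus all entries of $t_\sigma(\beta)$ have the same sign.
The matrices in~\eqref{cone} send positive columns to positive columns.
Going back along the pre-period, we obtain the same property for $t_\sigma(\alpha)$.
This proves the first statement.

A non-totally-real cubic field has no second real embedding, so none of its bases is eventually periodic.
For an arbitrary field take any basis as in the theorem, and replace $\alpha_2$ by $\{\alpha_2-N\alpha_1\}$,
where $N$ is a large integer.
Then for every real embedding $\sigma$ either the first entry of $t_\sigma$ vanishes,
or the first two entries have opposite signs.
Therefore, the new vector is not eventually periodic.
\qed

\section{Some open questions}\label{sec-open}

We expect that the first alternative in Corollary~\ref{main-cor} is the typical one.

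\begin{problem}
Prove that the Brun algorithm, the Selmer algorithm, or the triangle map is not eventually periodic for some cubic vector.
Is this the case for almost all reduced states of every class?
\end{problem}

Theorem~\ref{cycles} holds for the Jacobi-Perron algorithm.
However, this algorithm is not injective on separating states, so a few cycles might attract many of them.

\begin{problem}
Does an analogue of Corollary~\ref{main-cor} hold for the Jacobi-Perron algorithm,
if the pre-period is counted together with the period?
\end{problem}

Identity~\eqref{ratio} uses the fact that a cubic field has only two embeddings besides the given one.

\begin{problem}
Is there an analogue of Theorem~\ref{bottleneck} for fields of degree at least four?
\end{problem}

\end{document}
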